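\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\X{{\R^d}}
\newcommand\eps{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\La{\Lambda}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cN{{\mathcal N}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cR{{\mathcal R}}
\newcommand\cS{{\mathcal S}}
\newcommand{\1}{1\!\!1}
\newcommand\lu{\langle}
\newcommand\ru{\rangle}
\DeclareMathOperator{\RE}{Re}

\begin{document}

\title{Nucleation near the Kirkwood instability for the Glauber dynamics in~continuum}
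\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Glauber dynamics in continuum with a repulsive radial
potential in the Vlasov regime, at a small distance $\tau$ from the
Kirkwood instability of the homogeneous fluid. The free energy barrier
which protects the fluid is shown to be of order $\tau^2$ in the plane,
$\tau^{7/4}$ in dimension three, and $\tau^{3/2}$ in higher dimensions.
In dimension three we identify the constant and the critical nucleus.
The nucleus is a hexagonal platelet of diameter $\tau^{-1/2}$ and
thickness $\tau^{-1/4}$, and it costs less than any round droplet with
a body-centred cubic structure. We construct a solution of the
Kirkwood--Monroe equation of this shape, and show that the barrier
determines the lifetime of the fluid in the particle system.
\end{abstract}

\section{Introduction}

Mean-field theories of freezing describe a dense fluid by a non-linear
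equation for its density. The classical one is due to J.G.Kirkwood and
E.Monroe \cite{KM1941}. The corresponding variational principle becomes
exact for weak long-range potentials \cite{GP1969}. The equation also
has a dynamical origin: D.Finkelshtein, Yu.Kondratiev and O.Kutoviy
\cite{FKK2011} derived a Vlasov-type kinetic equation from the Glauber
dynamics in continuum, and observed that its stationary form is the
Kirkwood--Monroe equation. Their theorem concerns small activities,
where no freezing takes place.

If the Fourier transform of the potential takes negative values, then
the homogeneous solution loses linear stability at a finite activity.
This is the Kirkwood instability, see \cite{GK1977}. For radial
potentials in dimension $d\geq2$, the homogeneous state stops minimizing
the free energy before this point is reached; cf.\ \cite{CP2010}. Hence
there is a range of activities in which the fluid is metastable. One
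wants to know how long it lives there, and through which density profile
it starts to freeze.

The usual answer near the instability goes back to W.Klein and
F.Leyvraz \cite{KL1986}. Let $\tau$ be the distance to the Kirkwood
point. The critical droplet is taken to be a superposition of density
waves whose wave vectors form equilateral triangles, as in the Landau
theory of S.Alexander and J.McTague \cite{AM1978}. For $d=3$ this allows
body-centred cubic and hexagonal structures. The waves have amplitude
$\tau$ and are cut off at the correlation length $\tau^{-1/2}$. With one
length for all directions, the barrier has order $\tau^{3-d/2}$, that
is, $\tau^{3/2}$ for $d=3$.

Rigorous results in this direction concern model equations. Localized
radial solutions of the Swift--Hohenberg equation near its instability
were constructed by D.Lloyd and B.Sandstede \cite{LS2009} and by
S.McCalla and B.Sandstede \cite{MS2013}. Closest to our work is the
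paper of E.Lenzmann and T.Weth \cite{LW2024}. They used Fourier
extension estimates and Knapp's example to show that ground states of a
fourth order equation with the non-linearity $|u|^{p-2}u$ need not be
radial. The term which drives freezing is $\int u^3$ rather than
$\int|u|^3$. It vanishes on a single wave packet and requires a
resonance of three packets, so that the exponent and the optimal shape
are different.

In the present paper, we find the barrier for the full Kirkwood--Monroe
functional, without any ansatz for the droplet. The exponent $3-d/2$ is
correct for $d=2$ only. For $d=3$ the true exponent is $7/4$, because a
hexagonal wave can be confined in the direction normal to its plane to
the much shorter length $\tau^{-1/4}$. We are not aware of an earlier
derivation of this exponent. The main estimate is a bound for the
convolution of functions on thin spherical shells. We prove it by the
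Cauchy--Schwarz method familiar from dispersive equations, see, e.g.,
\cite{Tao2001}; for the transversal case, which does not apply here,
see \cite{BHT2010}. An inverse form of this bound allows us to use the
splitting argument of H.Brezis and E.Lieb \cite{BL1983}.

We determine the order of the barrier in all dimensions
(Theorem~\ref{barrier}). For $d=3$ we obtain its exact asymptotics and
prove that every nearly optimal way out of the fluid passes through a
hexagonal platelet (Theorem~\ref{platelet}). We construct a localized
solution of the Kirkwood--Monroe equation at this level
(Theorem~\ref{nucleus}), and derive the Arrhenius law for the Glauber
dynamics (Theorem~\ref{lifetime}). The Vlasov limit is always taken
before $\tau\to0$. In particular, we do not prove crystallization of
the particle system at a fixed value of the scaling parameter
(Remark~\ref{limits}).

\section{Glauber dynamics in continuum}

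\subsection{Basic facts and notation}

Let $d\geq2$. We write $\hat f(k)=\int f(x)e^{-ik\cdot x}dx$, and denote
by $\|\cdot\|_p$ and $\lu\cdot,\cdot\ru$ the norm of $L^p(\X)$ and the
usual pairing. Let $\phi:\X\to[0;\infty)$ be a bounded measurable radial
function with compact support, and $\beta:=\int\phi\,dx$. Then
$\hat\phi(k)=\Phi(|k|)$, where $\Phi$ is smooth and vanishes at
infinity. We suppose throughout that $\Phi$ attains its minimum on
$[0;\infty)$ at exactly one point $k_0$, and
\begin{equation}\label{assumption}
\Phi(k_0)<0,\qquad \Phi''(k_0)>0 .
\end{equation}
We choose the unit of length so that $k_0=1$.

\begin{example}
Let $\phi$ be the indicator of a ball of radius $l$ (penetrable
spheres). Then $\Phi''+(d+1)k^{-1}\Phi'+l^2\Phi=0$, hence
$l^2\Phi^2+(\Phi')^2$ is strictly decreasing. Therefore, the critical
values of $\Phi$ are non-degenerate and decrease in modulus. The first
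one after $k=0$ is a negative minimum, and our assumption holds. It also
holds for all sufficiently fine radial mollifications of $\phi$.
\end{example}

Let $z>0$ be the activity and $\eps>0$ the scaling parameter. In the
scaled Glauber dynamics of \cite{FKK2011}, each point of a locally
finite configuration $\ga\subset\X$ dies with rate $1$, and new points
appear with the intensity
\begin{equation}\label{birth}
\frac z\eps\exp\Bigl\{-\eps\sum_{y\in\ga}\phi(x-y)\Bigr\}\,dx .
\end{equation}
The corresponding Vlasov-type equation is
$\partial_t\rho_t=-\rho_t+z\exp\{-\phi*\rho_t\}$. Its stationary
solutions satisfy the Kirkwood--Monroe equation
\begin{equation}\label{KM}
\varrho=z\exp\{-\phi*\varrho\}.
\end{equation}
There is exactly one constant solution $\rho$, given by
$\rho e^{\beta\rho}=z$. A perturbation of it with wave vector $k$
decays, in the linear approximation, with the rate
$1+\rho\hat\phi(k)$. We set
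\[
\rho_K:=-\frac1{\Phi(1)},\qquad \tau:=1-\frac{\rho}{\rho_K},\qquad
\sigma^2:=\frac{\rho_K\Phi''(1)}2,\qquad
\de:=\frac{\sqrt\tau}{\sigma},\qquad J:=-\rho\phi .
\]
The Kirkwood point is $\tau=0$, and we consider small $\tau>0$. Near the
unit sphere,
\begin{equation}\label{symbol}
1-\hat J(k)=\tau+(1-\tau)\sigma^2(|k|-1)^2+O\bigl(\bigl||k|-1\bigr|^3\bigr).
\end{equation}

\subsection{Free energy and the nucleation barrier}

Let $h(u):=(1+u)\log(1+u)-u$, and let $\cD$ be the set of measurable
functions $u\geq-1$ with $\int h(u)\,dx<\infty$. Note that
$\cD\subset L^2+L^1$. For $u\in\cD$ we define
\[
I(u):=\frac12\lu u,J*u\ru,\qquad F(u):=\int h(u)\,dx-I(u).
\]
The quantity $\rho F(u)$ is the excess of the Kirkwood--Monroe grand
canonical free energy of the density $\rho(1+u)$ over that of the
homogeneous fluid. The Euler--Lagrange equation
\begin{equation}\label{EL}
\log(1+u)=J*u
\end{equation}
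is equivalent to \eqref{KM} for $\varrho=\rho(1+u)$.

Fix any $E>0$. An \emph{escape path} is a family $u_s\in\cD$,
$s\in[0;1]$, continuous in $L^2+L^1$, such that $u_0=0$ and
$I(u_1)\geq E$. Thus, along such a path the system gains a fixed amount
of interaction energy. The \emph{nucleation barrier} is
\[
B(\tau):=\inf\Bigl\{\sup_{s}F(u_s)\Bigm|(u_s)\text{ is an escape path}\Bigr\}.
\]
We will see that its asymptotics does not depend on $E$.

Below, $c$ and $C$ are positive constants which depend on $d$, $\phi$
and $E$ only, unless stated otherwise. The relation $f\asymp g$ means
$cg\leq f\leq Cg$.

\section{Scaling near the instability}

\subsection{Description of scaling}

Let us first explain the exponents informally. By \eqref{symbol}, the
soft modes fill a shell of thickness $\de$ around the unit sphere. Since
$h(u)=u^2/2-u^3/6+\ldots$, a wave of amplitude $\lambda$ which occupies
a volume $V$ has free energy of order $(\tau\lambda^2-\lambda^3)V$,
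provided that its wave vectors form triangles. The barrier is then of
order $\tau^3V$, and one has to make $V$ small.

Take three unit vectors $k_1,k_2,k_3$ with zero sum. A common
displacement of these vectors in their plane keeps them in the shell
only if it has size $O(\de)$. A displacement normal to the plane is
tangent to the sphere at all three points, and may have size
$\de^{1/2}$. For $d=3$ this gives $V=\de^{-5/2}$, and the barrier
$\tau^{7/4}$. The problem is to prove that no combination of many
triangles does better.

We now fix the notation for this. Let $a>0$ be a small constant, and
$\cS:=\{k:||k|-1|\leq a\}$. For small $\tau$ we have
$\frac12\leq\hat J\leq1$ on $\cS$, and $\hat J\leq1-c_0$ outside $\cS$,
with some $c_0\in(0;1)$. We split
\[
J=\kappa+\psi,\qquad \hat\kappa:=\hat J\,\1_\cS .
\]
The functions $\kappa,\psi,\hat\kappa,\hat\psi$ are bounded in
$L^2\cap L^\infty$ uniformly in $\tau$. Let $X$ be the space of real
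$w\in L^2$ such that $\hat w$ vanishes outside $\cS$. For $w\in X$ we set
\[
Q(w):=(2\pi)^{-d}\int_\cS q|\hat w|^2dk,\qquad
q:=\frac1{\hat J}-1\asymp\de^2+(|k|-1)^2,
\]
and
\[
\Theta:=\sup\Bigl\{\int w^3dx\Bigm|w\in X,\ Q(w)=1\Bigr\},\qquad
\nu:=\min\Bigl\{\frac{d+2}4;\frac32\Bigr\}.
\]

Clearly,
\begin{equation}\label{L2}
\|w\|_\infty\leq C\|w\|_2\leq C\de^{-1}Q(w)^{1/2},\qquad w\in X .
\end{equation}
By the Stein--Tomas theorem \cite{Ste1993}, the map
$f\mapsto\int_{|k|=r}f(k)e^{ik\cdot x}dS(k)$ is bounded from $L^2$ of
the sphere to $L^p(\X)$ for $2(d+1)/(d-1)\leq p\leq\infty$. Integrating
over $r$ and using the Cauchy--Schwarz inequality, we get for these $p$
\begin{equation}\label{ST}
\|w\|_p\leq C\de^{-1/2}Q(w)^{1/2},\qquad w\in X .
\end{equation}

\subsection{Resonance of three waves on a thin shell}

Let
\[
R(f_1,f_2,f_3):=\iint f_1(\xi)f_2(\eta)f_3(-\xi-\eta)\,d\xi\,d\eta ,
\]
so that $\int w_1w_2w_3\,dx=(2\pi)^{-2d}R(\hat w_1,\hat w_2,\hat w_3)$.

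\begin{lemma}\label{shells}
Let $0<\de\leq a$ and $r_1,r_2,r_3\in[1-a;1+a]$. Let $f_j\geq0$ vanish
outside $S_j:=\{\xi:||\xi|-r_j|\leq\de\}$. Then
\[
R(f_1,f_2,f_3)\leq C\de^\nu\|f_1\|_2\|f_2\|_2\|f_3\|_2 .
\]
\end{lemma}

\begin{proof}
After a partition into a bounded number of pieces, we may assume that
each $f_j$ is supported in a cone of aperture $a$. If $R\neq0$, then any
$\xi$ and $\eta$ from the supports of $f_1$ and $f_2$ make an angle
$2\pi/3+O(a)$.

Put $g(\zeta):=(f_1*f_2)(-\zeta)$. We have
\[
g(\zeta)^2=\iint f_1(\xi)f_2(\eta)\cdot f_1(-\zeta-\eta)f_2(-\zeta-\xi)\,d\xi\,d\eta .
\]
The integrand vanishes unless $\xi,-\zeta-\eta\in S_1$ and
$\eta,-\zeta-\xi\in S_2$. The involution
$(\xi,\eta)\mapsto(-\zeta-\eta,-\zeta-\xi)$ preserves this set and
exchanges the two products. Hence, by the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
R^2\leq\|f_3\|_2^2\int_{S_3}g^2d\zeta
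\leq\|f_3\|_2^2\iint f_1(\xi)^2f_2(\eta)^2V(\xi,\eta)\,d\xi\,d\eta,
\end{equation}
where $V(\xi,\eta)$ is the volume of the set of $\zeta\in S_3$ with
$\zeta+\eta\in S_1$ and $\zeta+\xi\in S_2$.

Let $t:=|\xi+\eta|^2-r_3^2=O(a)$ and $y:=\zeta+\xi+\eta$. The three
conditions on $\zeta$ give
\[
2y\cdot\xi=|y|^2+O(\de),\quad 2y\cdot\eta=|y|^2+O(\de),\quad
|y|^2-2y\cdot(\xi+\eta)+t=O(\de).
\]
Therefore, $|y|^2$, $2y\cdot\xi$ and $2y\cdot\eta$ are all equal to
$t+O(\de)$. Let $y_0$ be the vector in the plane of $\xi,\eta$ with
$y_0\cdot\xi=y_0\cdot\eta=\frac12$; then $|y_0|\leq2$. The projection of
$y$ onto this plane is $ty_0+O(\de)$. The remaining component
$y''\in\R^{d-2}$ satisfies
\[
|y''|^2=t\bigl(1-t|y_0|^2\bigr)+O(\de).
\]
For small $a$ this implies
\begin{equation}\label{volume}
V\leq C\de^2\ \ (d=2),\qquad
V\leq\frac{C\de^3}{(\de+|t|)^{1/2}}\ \ (d=3),\qquad
V\leq C\de^3\ \ (d\geq4).
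\end{equation}
In all cases $V\leq C\de^{2\nu}$, and \eqref{CS} gives the statement.
\end{proof}

\begin{proposition}\label{theta}
For $w_1,w_2,w_3\in X$,
\begin{equation}\label{trilinear}
R\bigl(|\hat w_1|,|\hat w_2|,|\hat w_3|\bigr)\leq C\de^{\nu-3}\prod_{j=1}^3Q(w_j)^{1/2}.
\end{equation}
If one of the $\hat w_j$ vanishes for $||k|-1|\leq M\de$, $M\geq1$, then
the right hand side may be multiplied by $M^{-1/2}$. Moreover,
$\Theta\asymp\de^{\nu-3}$.
\end{proposition}

\begin{proof}
For $w\in X$ and integer $m$, let $f_m$ be the restriction of $|\hat w|$
to the shell $m\de\leq|k|-1<(m+1)\de$. There
$q\asymp\de^2(1+|m|)^2$. By the Cauchy--Schwarz inequality,
\[
\sum_m\|f_m\|_2\leq C\de^{-1}Q(w)^{1/2},\qquad
\sum_{|m|\geq M-1}\|f_m\|_2\leq CM^{-1/2}\de^{-1}Q(w)^{1/2}.
\]
We apply Lemma~\ref{shells} to each triple of shells and obtain both
upper bounds.

It remains to bound $\Theta$ from below. For $d\leq3$, let $\hat w$ be
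the indicator of six boxes centred at $\pm k_1,\pm k_2,\pm k_3$, with
sides $\de$ in the plane of these vectors and, for $d=3$, side
$\de^{1/2}$ normal to it. The boxes lie within $O(\de)$ of the unit
sphere and have volume $\de^{2\nu}$. Hence $\int w^3\geq c\de^{4\nu}$
and $Q(w)\leq C\de^{2+2\nu}$. For $d\geq4$, let $\hat w$ be the
indicator of the shell $||k|-1|\leq\de$. Then
$\hat w*\hat w\geq c\de^2$ on this shell, so $\int w^3\geq c\de^3$,
while $Q(w)\leq C\de^3$. In both cases $\Theta\geq c\de^{\nu-3}$.
\end{proof}

In particular, $\Theta\geq c\de^{-3/2}$. We also need the bound
\begin{equation}\label{quartic}
\|w\|_4^4\leq C\de^{-1/2}\Theta\,Q(w)^2,\qquad w\in X .
\end{equation}
For $d\geq3$ it follows from \eqref{ST} with $p=4$. For $d=2$ we use
$\|w\|_4^4\leq\|w\|_2\|w\|_6^3\leq C\de^{-5/2}Q(w)^2$ and
$\Theta\asymp\de^{-2}$. As a result,
\begin{equation}\label{small}
Q(w)\leq16\,\Theta^{-2}\quad\Longrightarrow\quad
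\|w\|_2^2\leq C\de,\quad \|w\|_4^4\leq C\de\,Q(w).
\end{equation}

\subsection{Height of the barrier}

To $u\in\cD$ we assign
\[
w:=\kappa*u\in X,\qquad r(u):=\Theta\,Q(w)^{1/2},\qquad
D(u):=\int e^wh\bigl((1+u)e^{-w}-1\bigr)dx\geq0 .
\]
Here $D(u)$ is the relative entropy of $1+u$ with respect to $e^w$. The
functionals $r$ and $I$ are continuous in $L^2+L^1$.

\begin{lemma}\label{reduction}
There exists $E_0\in(0;E]$ such that the following holds for small
$\tau$. Let $u\in\cD$, $r=r(u)\leq4$ and $I(u)\leq2E_0$. If
$F(u)\leq E_0$, then
\begin{equation}\label{lower}
F(u)\geq\frac12Q(w)-\frac16\int w^3dx-C\de\,\Theta^{-2}+cD(u).
\end{equation}
In any case,
\begin{equation}\label{lower2}
F(u)\geq\Bigl(\frac{r^2}2-\frac{r^3}6-C\de\Bigr)\Theta^{-2},
\end{equation}
and $F(u)\geq cE_0$ if $I(u)\geq E_0$.
\end{lemma}

\begin{proof}
Since $\Theta\to\infty$, we may assume that $F(u)\leq E_0$. Put
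$n:=e^w-1-w$ and $v:=1+u-e^w$. Then $u=v+n+w$ and $\psi*w=0$. We have
\[
\int h(u)\,dx=\lu u,w\ru-\int n\,dx+D,\qquad \lu u,w\ru=Q(w)+\|w\|_2^2 ,
\]
and
\[
I(u)=\frac12\lu u,w\ru+\Psi,\qquad \Psi:=\frac12\lu v+n,\psi*(v+n)\ru .
\]
By \eqref{L2} and \eqref{small}, $\|w\|_\infty$ is small. Hence
\begin{equation}\label{identity}
F(u)=\frac12Q(w)-\frac16\int w^3dx+O\bigl(\|w\|_4^4\bigr)+D-\Psi .
\end{equation}
Note also that $D\leq F(u)+I(u)+C\|w\|_2^2\leq3E_0+C\de$.

Let $\theta>0$ be small. We write $v=v_1+v_2$, where
$v_1:=v\1_{\{|v|\leq\theta\}}$. If $\|w\|_\infty\leq\theta$, then, by
the Taylor formula and the convexity of $h$,
\[
D\geq\frac{1-C\theta}2\|v_1\|_2^2+c_\theta\|v_2\|_1 ,\qquad c_\theta>0 .
\]
Since $\hat\psi\leq1-c_0$, we get, with $y:=v_1+n$,
\begin{align*}
2\Psi&\leq(1-c_0)\|y\|_2^2+2\|\psi\|_2\|y\|_2\|v_2\|_1+\|\psi\|_\infty\|v_2\|_1^2\\
&\leq\Bigl(1-\frac{c_0}2\Bigr)\|v_1\|_2^2+C\|w\|_4^4+C\|v_2\|_1^2 .
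\end{align*}
We fix $\theta$ so small that this yields
$\Psi\leq(1-c_0/4)D+CD^2+C\|w\|_4^4$. Then we fix $E_0$ so small that
\[
\Psi\leq\Bigl(1-\frac{c_0}8\Bigr)D+C\|w\|_4^4 .
\]
Together with \eqref{identity} and \eqref{small}, this proves
\eqref{lower}. The definition of $\Theta$ then gives \eqref{lower2}.
Finally, $I(u)\leq D+C\de$, so that \eqref{lower} implies the last
statement.
\end{proof}

\begin{theorem}\label{barrier}
As $\tau\to0$,
\[
B(\tau)=\Bigl(\frac23+O(\de^{1/2})\Bigr)\Theta^{-2}\asymp
\begin{cases}
\tau^2,&d=2,\\
\tau^{7/4},&d=3,\\
\tau^{3/2},&d\geq4.
\end{cases}
\]
The upper bound is given by a path which ends at a state with $F<0$.
\end{theorem}

\begin{proof}
Any escape path has to leave the set $\{r<2,\ I<E_0\}$. At the first
exit point, either $I=E_0$ or $r=2$. By Lemma~\ref{reduction}, we have
there $F\geq cE_0$ in the first case, and
$F\geq(\frac23-C\de)\Theta^{-2}$ in the second. This is the lower bound.

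Choose $w_*\in X$ with $Q(w_*)=1$ and $\int w_*^3\geq(1-\de)\Theta$. By
Proposition~\ref{theta}, for a fixed large $M$ the shell
$||k|-1|\leq M\de$ carries a fixed fraction of $Q(w_*)$. Therefore,
$\|w_*\|_2\geq c\de^{-1}$. Since $I(sw_*)\geq s^2\|w_*\|_2^2/4$, there
exists $s_1\asymp\de$ with $I(s_1w_*)\geq E$. For $0\leq s\leq s_1$ we
have $\|sw_*\|_\infty\leq C\de^{1/2}$, by \eqref{ST}. Using the Taylor
formula, the inequality $1-\hat J\leq q$ and \eqref{quartic}, we obtain
\begin{equation}\label{ray}
F(sw_*)\leq\frac{s^2}2-\frac{(1-\de)\Theta s^3}6+C\de^{-1/2}\Theta s^4
\leq\frac{s^2}2-\bigl(1-C\de^{1/2}\bigr)\frac{\Theta s^3}6 .
\end{equation}
The maximum of the right hand side is
$(\frac23+O(\de^{1/2}))\Theta^{-2}$. At $s=s_1$ it is negative, since
$\Theta s_1\to\infty$. It remains to note that
$\Theta^{-2}\asymp\tau^{3-\nu}$.
\end{proof}

\subsection{Convergence to a platelet in dimension three}

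In this subsection $d=3$. Let $k_1,k_2,k_3$ be unit vectors with zero
sum, orthogonal to $e_3=(0,0,1)$. For a triple $A=(A_1,A_2,A_3)$ of
complex functions from $L^2(\R^3)$ we define
\begin{align*}
\cQ(A)&:=(2\pi)^{-3}\sum_{j=1}^3\int\Bigl(1+\bigl(k_j\cdot p+\tfrac12p_3^2\bigr)^2\Bigr)|\hat A_j(p)|^2dp,\\
\cR(A)&:=(2\pi)^{-6}\RE R(\hat A_1,\hat A_2,\hat A_3),
\end{align*}
and the \emph{platelet}
\begin{equation}\label{ansatz}
b_\tau[A](x):=2\tau\RE\sum_{j=1}^3A_j\bigl(\de x_1,\de x_2,\de^{1/2}x_3\bigr)e^{ik_j\cdot x}.
\end{equation}
Put
\[
Z:=\tau^3\de^{-5/2}=\sigma^{5/2}\tau^{7/4},\qquad
\Pi p:=(\de p_1,\de p_2,\de^{1/2}p_3).
\]
Uniformly on bounded sets of $p$, we have
$|k_j+\Pi p|=1+\de(k_j\cdot p+\frac12p_3^2)+O(\de^2)$. Suppose that the
$\hat A_j$ have compact supports. Then $b_\tau[A]\in X$ for small
$\tau$, and, by \eqref{symbol},
\begin{equation}\label{trial}
Q(b_\tau[A])=\bigl(2\cQ(A)+o(1)\bigr)Z,\qquad \int b_\tau[A]^3dx=12\,\cR(A)Z .
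\end{equation}
Since $\Theta\asymp Z^{-1/2}$, the number
\[
\Theta_*:=\sup_{0<\cQ(A)<\infty}\frac{12\,\cR(A)}{(2\cQ(A))^{3/2}}
\]
is finite, and $0<\Theta_*\leq\liminf_{\tau\to0}\Theta Z^{1/2}$. Indeed,
by \eqref{trial} and monotone convergence, the integral in $\cR$
converges absolutely and is a bounded trilinear form with respect to
$\cQ$. We set
\[
\cA:=\frac23\,\Theta_*^{-2}=\inf_{\cR(A)>0}\frac{\cQ(A)^3}{27\,\cR(A)^2}.
\]
This constant does not depend on $\phi$. A minimizer normalized by
$\cQ(A)=3\cR(A)$ will be called a \emph{ground state}. It is a weak
solution of the system
\[
A_j+\bigl(ik_j\cdot\nabla+\tfrac12\partial_3^2\bigr)^2A_j=\overline{A_lA_m},\qquad\{j,l,m\}=\{1,2,3\}.
\]

For orthogonal unit vectors $e,n$ and $M>0$, let
\[
P(e,n,M):=\bigl\{e+y+tn\bigm|y\perp n,\ |y|\leq M\de,\ |t|\leq M\de^{1/2}\bigr\}.
\]
We call such sets \emph{boxes of size $M$}. The next lemma shows that
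the bound of Lemma~\ref{shells} can be saturated only in a box.

\begin{lemma}\label{inverse}
For any $M\geq1$ and $\al>0$ there exist $M',\al'>0$ such that the
following holds for small $\de$. Let $f\geq0$ be supported in the shell
$||\xi|-1|\leq M\de$, and let $\|f\|_2\leq1$,
$R(f,f,f)\geq\al\de^{5/4}$. Then $\int_Pf\,d\xi\geq\al'\de^{5/4}$ for
some box $P$ of size $M'$.
\end{lemma}

\begin{proof}
In this proof, constants depend on $M$ and $\al$. The part of $f$ on the
set $\{f>K\de^{-5/4}\}$ has $L^1$-norm at most $\de^{5/4}/K$. By Young's
inequality, its removal changes $R(f,f,f)$ by at most $3\de^{5/4}/K$.
Thus we may assume that $f\leq C\de^{-5/4}$. It is then enough to find a
box with $\int_Pf^2\geq c$.

We split $f$ into cones as in Lemma~\ref{shells}, and choose three
pieces with $R(f_1,f_2,f_3)\geq c\de^{5/4}$. Let
$\mu_j:=f_j^2\,d\xi$. We say that two points $\xi,\eta$ of the shell are
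\emph{adjacent} if $\bigl||\xi+\eta|^2-1\bigr|\leq K'\de$; in this case
$\xi\cdot\eta=-\frac12+O(\de)$. By \eqref{CS} and \eqref{volume}, for a
fixed large $K'$ the adjacent pairs have $\mu_1\otimes\mu_2$-measure at
least $c$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{triples}
(\mu_1\otimes\mu_2\otimes\mu_2)\bigl\{(\xi,\eta,\eta')\bigm|\xi\text{ is adjacent to }\eta\text{ and }\eta'\bigr\}\geq c .
\end{equation}

We use two geometric facts.

(i) \emph{The points adjacent to a given $\eta$ which lie in a ball of
radius $C\de^{1/2}$ are contained in one box of bounded size.} Indeed,
for two such points $\xi,\xi_0$, both $(\xi-\xi_0)\cdot\eta$ and
$2(\xi-\xi_0)\cdot\xi_0=|\xi|^2-|\xi_0|^2-|\xi-\xi_0|^2$ are $O(\de)$.
We take $e=\xi_0/|\xi_0|$, and $n$ orthogonal to $\xi_0$ and $\eta$.

(ii) \emph{If $\eta,\eta'$ lie in the support of $f_2$ and
$|\eta-\eta'|\geq\de^{1/2}$, then the points adjacent to both are
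contained in two boxes of bounded size.} Indeed, let
$m:=(\eta-\eta')/|\eta-\eta'|$. Then $\xi\cdot m=O(\de^{1/2})$ and
$\eta\cdot m=O(a+\de^{1/2})$, where the term $O(a)$ is bounded by an
absolute multiple of $a$. Hence the projection of $\xi$ onto the plane
of $\eta,m$ is determined up to $O(\de^{1/2})$, and its length is at
most $\frac34$. Since $|\xi|=1+O(\de)$, the point $\xi$ lies in one of
two balls of radius $C\de^{1/2}$, and we apply (i).

Let $\omega$ be the supremum of $\int_Pf^2$ over boxes of the size given
by (i) and (ii). For the triples in \eqref{triples} with
$|\eta-\eta'|<\de^{1/2}$, we integrate first over $\eta'$ and use (i).
For the other triples we integrate first over $\xi$ and use (ii). The
left hand side of \eqref{triples} is thus at most $3\omega$.
\end{proof}

\begin{proposition}\label{compactness}
We have $\Theta Z^{1/2}\to\Theta_*$ as $\tau\to0$. Let $\tau_n\to0$, and
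let $w_n\in X$ satisfy $Q(w_n)=Z$ and
$\int w_n^3=(1+o(1))\Theta Z^{3/2}$. Then, after passing to a
subsequence and applying rigid motions to $w_n$, there exists $A$ such
that
\[
2\cQ(A)=1,\qquad12\,\cR(A)=\Theta_*,\qquad
\|w_n-b_{\tau_n}[A]\|_2=o(\tau_n^{3/8}).
\]
\end{proposition}

\begin{proof}
We may assume that $\Theta Z^{1/2}\to\theta\geq\Theta_*$ along the
sequence. It is enough to prove the second statement together with the
equality $\theta=\Theta_*$. The functions
\[
\hat A_j^n(p):=\tau^{-1}\de^{5/2}\,\hat w_n(k_j+\Pi p)
\]
are bounded in $L^2$. Along a subsequence they converge weakly to some
$\hat A_j$, and $m:=2\cQ(A)\leq1$.

\emph{Step 1. The statement holds if $A\neq0$.} Given $\al\in(0;1)$,
choose $A'$ such that the $\hat A'_j$ are bounded and compactly
supported, and $\cQ(A-A')\leq\al^2$. Put $b:=b_\tau[A']$ and
$g:=w_n-b$. By the weak convergence and \eqref{trial},
\begin{equation}\label{remainder}
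Q(g)/Z\to1-m+2\cQ(A-A').
\end{equation}
We expand
\begin{equation}\label{expansion}
\int w_n^3=\int b^3+3\int b^2g+3\int bg^2+\int g^3 .
\end{equation}
The first term is $12\cR(A')Z$, and the last one is at most
$\Theta Q(g)^{3/2}$. In the second term only the values of $\hat g$ in
the boxes $P(\pm k_j,e_3,M_0)$, $M_0=M_0(A')$, are involved. By the weak
convergence, $Z^{-1}\int b^2g$ tends to a finite sum of trilinear forms
with one argument from $A-A'$. This limit is $O(\al)$.

Let us show that $\limsup Z^{-1}|\int bg^2|=O(\al^2)$. We consider the
integral of $\hat b(\xi)\hat g(\eta)\hat g(\zeta)$ over
$\xi+\eta+\zeta=0$. By Proposition~\ref{theta}, the region where $\eta$
or $\zeta$ lies outside the shell $||k|-1|\leq M\de$ contributes at most
$CM^{-1/2}Z$ to the integral of the absolute value. In the remaining
region,
\begin{equation}\label{angle}
\xi\cdot\eta=-\tfrac12+O(\de),\qquad\xi\cdot\zeta=-\tfrac12+O(\de),
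\end{equation}
where the constants now depend on $M$ and $A'$.

Suppose that $|\eta\cdot e_3|>M_1\de^{1/2}$, with $M_1$ large. Then
$|\zeta\cdot e_3|>M_1\de^{1/2}/2$. The first two coordinates of $\xi$
range over a set of area $O(\de^2)$. When they and one of $\eta,\zeta$
are fixed, \eqref{angle} confines $\xi\cdot e_3$ to an interval of
length $O(\de^{1/2}/M_1)$. Since $\|\hat b\|_\infty=O(\tau\de^{-5/2})$
and $\|g\|_2^2=O(Z/\tau)$, the Schur test bounds the contribution of
this region by $O(Z/M_1)$.

Suppose now that $|\eta\cdot e_3|\leq M_1\de^{1/2}$. For $\xi$ near
$\pm k_j$, \eqref{angle} gives $\pm k_j\cdot\eta=-\frac12+O(\de)$, and
the projection of $\eta$ onto the plane of the $k_j$ has length
$1+O(\de)$. Hence $\eta$ lies in one of the boxes $P(\pm k_l,e_3,M_2)$,
with $M_2=M_2(M,M_1,A')$.

Thus, up to the two errors above, we may restrict the integral to $\eta$
from these six boxes. In the variables $p$, the restricted integral is
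$Z$ times a fixed quadratic form with a bounded compactly supported
kernel. Such a form is weakly continuous. Its limit has two arguments
from $A-A'$, and is $O(\al^2)$ uniformly in $M_2$. Letting
$M_1\to\infty$ and then $M\to\infty$, we get the claim.

We divide \eqref{expansion} by $Z$, let $n\to\infty$ and then $\al\to0$:
\[
\theta\leq12\,\cR(A)+\theta(1-m)^{3/2}\leq\Theta_*m^{3/2}+\theta(1-m)^{3/2}.
\]
Since $m>0$ and $\Theta_*\leq\theta$, this is possible only if $m=1$ and
$12\cR(A)=\Theta_*=\theta$. Now \eqref{remainder} and \eqref{L2} give
$\limsup\tau^{-3/8}\|g\|_2\leq C\al$. Also
$\|b-b_\tau[A]\|_2\leq C\al\tau^{3/8}$. As $\al$ is arbitrary, the
required convergence follows.

\emph{Step 2. Rigid motions can be chosen so that $A\neq0$.} Let
$\tilde w_n\in X$ have the Fourier transform $|\hat w_n|$. This sequence
satisfies the same assumptions as $w_n$. By Proposition~\ref{theta}, for
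a fixed large $M$ the restriction of $|\hat w_n|$ to the shell
$||k|-1|\leq M\de$ has $R\geq cZ$. Its $L^2$-norm is at most
$C\tau\de^{-5/4}$. By Lemma~\ref{inverse},
$\int_P|\hat w_n|\geq c\tau$ for some box $P$ of bounded size. After a
rotation, $P=P(k_1,e_3,M')$. Then the weak limit which corresponds to
$\tilde w_n$ is not zero, and Step~1 applies to $\tilde w_n$.

In particular, by \eqref{remainder}, the six boxes $P(\pm k_j,e_3,M)$
with a fixed large $M$ carry all but an arbitrarily small fraction of
$Q(w_n)$. Let $w_n^M$ be the Fourier restriction of $w_n$ to these
boxes. By \eqref{trilinear}, $\int(w_n^M)^3\geq cZ$. Since
$\|w_n^M\|_2^2\leq CZ/\tau$, we get $\|w_n^M\|_\infty\geq c\tau$. After
a translation, $|w_n^M(0)|\geq c\tau$. This means that the integrals of
the $\hat A_j^n$ over a fixed bounded set do not all tend to zero. Hence
$A\neq0$ along a further subsequence.
\end{proof}

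\begin{theorem}\label{platelet}
Let $d=3$. Then ground states exist, and
\[
B(\tau)=\bigl(\cA+o(1)\bigr)\sigma^{5/2}\tau^{7/4},\qquad\tau\to0 .
\]
Let $\tau_n\to0$, and consider escape paths along which
$\sup F\leq(1+o(1))B(\tau_n)$. Then there exist a subsequence, a ground
state $A$, and points $u_n$ on these paths such that, after rigid
motions,
\begin{equation}\label{shape}
\bigl\|2\bigl(\sqrt{1+u_n}-1\bigr)-b_{\tau_n}[A]\bigr\|_2=o\bigl(\|b_{\tau_n}[A]\|_2\bigr).
\end{equation}
\end{theorem}

\begin{proof}
The asymptotics follows from Theorem~\ref{barrier} and
Proposition~\ref{compactness}. The latter also shows that the supremum
$\Theta_*$ is attained.

Let $u_n$ be the first exit point of the path from the set
$\{r<2,\ I<E_0\}$, and $w_n:=\kappa*u_n$. By Lemma~\ref{reduction},
$r(u_n)=2$, that is, $Q(w_n)=4\Theta^{-2}$. Since
$\int w_n^3\leq8\Theta^{-2}$ and
$F(u_n)\leq(\frac23+o(1))\Theta^{-2}$, the inequality \eqref{lower}
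gives
\[
\int w_n^3=(8+o(1))\Theta^{-2},\qquad D(u_n)=o(Z).
\]
We apply Proposition~\ref{compactness} to $\frac12\Theta Z^{1/2}w_n$.
It gives $\|w_n-b_{\tau_n}[A]\|_2=o(\tau_n^{3/8})$, where
$2\cQ(A)=4\Theta_*^{-2}$ and $12\cR(A)=8\Theta_*^{-2}$. This $A$ is a
ground state, and $\|b_\tau[A]\|_2\asymp\tau^{3/8}$.

By the inequality $s\log(s/t)-s+t\geq(\sqrt s-\sqrt t)^2$, we have
\[
\bigl\|\sqrt{1+u_n}-e^{w_n/2}\bigr\|_2^2\leq D(u_n).
\]
Finally, $\|2(e^{w_n/2}-1)-w_n\|_2^2\leq C\|w_n\|_4^4=o(Z)$, by
\eqref{small}. Since $Z=o(\tau^{3/4})$, we obtain \eqref{shape}.
\end{proof}

\subsection{Critical nucleus and lifetime of the fluid}

We return to arbitrary $d\geq2$, and show first that the top of the
barrier is realized, to leading order, by a stationary solution of the
Vlasov-type equation.

\begin{theorem}\label{nucleus}
For all small $\tau$, the Kirkwood--Monroe equation \eqref{KM} has a
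solution $\rho(1+u_\tau)$ with $u_\tau\in L^2\cap L^\infty$ and
$F(u_\tau)=(1+o(1))B(\tau)$. If $d=3$, then any sequence $\tau_n\to0$
has a subsequence such that, after rigid motions,
\[
\|u_{\tau_n}-b_{\tau_n}[A]\|_2=o\bigl(\|b_{\tau_n}[A]\|_2\bigr)
\]
for some ground state $A$.
\end{theorem}

\begin{proof}
For $w\in X$ with small $\|w\|_2$ we solve the equation
$y=\psi*(e^{w+y}-1)$. Since $\psi*w=0$, it is equivalent to
\[
y=\chi*\bigl(e^{w+y}-1-w-y\bigr),\qquad\hat\chi:=\frac{\hat\psi}{1-\hat\psi}.
\]
Convolution with $\chi$ maps $L^2$ to $L^2\cap L^\infty$, uniformly in
$\tau$. By the implicit function theorem, there is a unique small
solution $y\in L^2\cap L^\infty$. It depends smoothly on $w$, and
$\|y\|_2+\|y\|_\infty\leq C\|w\|_4^2$. Put $u:=e^{w+y}-1$ and
\[
G(w):=\frac12\bigl(Q(w)+\|w\|_2^2\bigr)+\int h(u)\,dx-\lu u,w\ru-\frac12\lu u,\psi*u\ru .
\]
The derivative of this expression with respect to $u$ vanishes at our
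$u$. Therefore, $G'(w)=0$ if and only if $w=\kappa*u$. In that case $u$
solves \eqref{EL}, and $G(w)=F(u)$. Since $\lu y,w\ru=0$, we have
\begin{equation}\label{Gprime}
G'(w)w=Q(w)+\|w\|_2^2-\lu u,w\ru=Q(w)-\frac12\int w^3dx+O\bigl(\|w\|_4^4\bigr).
\end{equation}
Integration along rays gives
$G(w)=\frac12Q(w)-\frac16\int w^3+G_1(w)$, where $G_1(w)$ and
$G_1'(w)w$ are $O(\|w\|_4^4)$.

We multiply $G_1$ by a fixed smooth function of $\Theta^2Q(w)$ which
equals $1$ on $[0;9]$ and vanishes on $[16;\infty)$. The resulting
functional $\tilde G$ is $C^1$ on the whole of $X$. By \eqref{small},
the two error terms are now $O(\de\Theta^{-2})$ everywhere. We have
$\tilde G(0)=0$, and $\tilde G\geq(\frac23-C\de)\Theta^{-2}$ on the
sphere $Q=4\Theta^{-2}$. Along the ray through the function $w_*$ from
\eqref{ray}, $\tilde G$ stays below $(\frac23+C\de)\Theta^{-2}$ and
becomes negative. By the mountain pass lemma \cite{Wil1996}, there is a
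sequence $w_m$ such that $\tilde G'(w_m)\to0$ and $\tilde G(w_m)$ tends
to a level $(\frac23+O(\de))\Theta^{-2}$. Considering
$\tilde G(w_m)-\frac13\tilde G'(w_m)w_m$, we find for large $m$
\[
Q(w_m)=(4+O(\de))\Theta^{-2},\qquad\int w_m^3=(8+O(\de))\Theta^{-2}.
\]
In particular, $\tilde G=G$ near $w_m$, and $\|w_m\|_\infty$ is bounded
away from zero.

After translations and passage to a subsequence, $w_m$ converges weakly
in $X$, and hence pointwise, to some $w\neq0$. We may assume that the
corresponding functions $u_m$ converge weakly in $L^2$ to some $u$.Since $\psi\in L^2$, we have $\psi*u_m\to\psi*u$ pointwise. Therefore,
$u=e^{w+\psi*u}-1$ and $w=\kappa*u$. By the uniqueness of $y$, the
function $w$ is a critical point of $G$.

We know that $0<Q(w)\leq(4+C\de)\Theta^{-2}$. By \eqref{Gprime} and
\eqref{small}, $\int w^3=(2+O(\de))Q(w)$. Since
$\int w^3\leq\Theta Q(w)^{3/2}$, it follows that
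\[
Q(w)=(4+O(\de))\Theta^{-2},\qquad\int w^3=(8+O(\de))\Theta^{-2}.
\]
Hence $F(u)=G(w)=(\frac23+O(\de))\Theta^{-2}$. For $d=3$, we apply
Proposition~\ref{compactness} as in the proof of Theorem~\ref{platelet},
and use $\|u-w\|_2\leq C\|w\|_4^2$.
\end{proof}

Let us now consider the particle system. Let $\La$ be a closed cube,
surrounded by the homogeneous fluid. This means that points are born in
$\La$ only, with the intensity \eqref{birth} multiplied by
$\exp\{-\rho\,(\phi*\1_{\La^c})(x)\}$. To a finite configuration
$\ga\subset\La$ we assign the signed measure
\[
u_\ga:=\frac\eps\rho\sum_{x\in\ga}\delta_x-\1_\La\,dx .
\]
If $\phi$ is continuous, then $r$ and $I$ extend to weakly continuous
functions of such measures. We start the process $\ga_t$ from the
Poisson measure $\pi_\eps$ with intensity $\rho/\eps$ on $\La$. The
\emph{lifetime} $T_\eps$ of the fluid is the exit time of $u_{\ga_t}$
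from
\[
\cN:=\{r<3,\ I<E_0\}.
\]
Recall that the barrier is located at $r=2$. The proof of the next
theorem uses the standard methods for reversible processes, see, e.g.,
\cite{BH2015}.

\begin{theorem}\label{lifetime}
Suppose additionally that $\phi$ is continuous, and let
$\al\in(0;\frac14)$. Then, for all sufficiently small $\tau$ and all
sufficiently large cubes $\La$ (depending on $\tau$) centred at the
origin,
\[
\lim_{\eps\to0}\mathbb P\bigl\{(1-\al)\rho B(\tau)\leq\eps\log T_\eps\leq(1+\al)\rho B(\tau)\bigr\}=1 .
\]
\end{theorem}

\begin{proof}
In this proof, constants may depend on $\tau$ and $\La$, except for
those in front of $\de$. The process is reversible with respect to the
finite measure
\[
\mu_\eps(d\ga):=\exp\Bigl\{\frac\rho\eps I(u_\ga)+\frac{\eps\phi(0)|\ga|}2\Bigr\}\pi_\eps(d\ga).
\]
Under $\pi_\eps$, the measures $u_\ga$ satisfy the large deviation
principle with speed $\rho/\eps$ and rate $\int h(u)\,dx$. Since
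$\phi\geq0$, we have $I(u_\ga)\leq\beta\eps|\ga|$. Hence Varadhan's
lemma applies: for any weakly closed set $K$,
\begin{equation}\label{LDP}
\limsup_{\eps\to0}\eps\log\int_{\{u_\ga\in K\}}(1+|\ga|)\,d\mu_\eps\leq-\rho\inf_{K\cap\cD}F .
\end{equation}

\emph{Lower bound.} Let $K$ be the union of the sets
\[
\{2\leq r\leq2+\al,\ I\leq2E_0\},\quad
\{r\leq2+\al,\ E_0\leq I\leq2E_0\},\quad\{u(\La)\geq M\}.
\]
On the third set $F$ is arbitrarily large if $M$ is large. By
Lemma~\ref{reduction} and Theorem~\ref{barrier},
$\inf_KF\geq(1-\al/2)B(\tau)$ for small $\tau$. The process starts in
$\{r<2,\ I<E_0\}$ with probability tending to $1$. While $u(\La)<M$, the
jumps of $r$ and $I$ are $O(\eps)$. Therefore, it visits $K$ not later
than $T_\eps$.

The total jump rate at $\ga$ is at most $|\ga|+C/\eps$. By
reversibility, the $\mu_\eps$-measure of the trajectories which visit
$K$ before time $t$ is at most
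\[
(1+Ct/\eps)\int_{\{u_\ga\in K\}}(1+|\ga|)\,d\mu_\eps .
\]
Outside a set of vanishing $\pi_\eps$-probability,
$d\pi_\eps/d\mu_\eps\leq e^{o(1/\eps)}$. The lower bound follows from
\eqref{LDP}.

\emph{Upper bound.} Let $t:=\exp\{(1+\al)\rho B(\tau)/\eps\}$ and
$f(\ga):=\mathbb P_\ga\{T_\eps>t\}$. Put
$\nabla_xf(\ga):=f(\ga\cup x)-f(\ga)$. The Dirichlet form $\cE(f)$ of
the process is the integral of $(\nabla_xf)^2$ with respect to the birth
intensity and $\mu_\eps$. By the spectral theorem for the killed
process, $\cE(f)\leq t^{-1}\mu_\eps\{u_\ga\in\cN\}$. By \eqref{lower2},
$F\geq-C\de\Theta^{-2}$ on the closure of $\cN$. Hence, for small
$\tau$ and then small $\eps$,
\begin{equation}\label{dirichlet}
\cE(f)\leq\exp\bigl\{-(1+\tfrac34\al)\rho B(\tau)/\eps\bigr\}.
\end{equation}

Let $v:=8\Theta^{-1}w_*\1_\La$, with $w_*$ from \eqref{ray}. Then
$|v|\leq\frac12$. Since $\hat J\geq\frac12$ on $\cS$, we have
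$r(8\Theta^{-1}w_*)\geq4$. Therefore, for small $\tau$ and large $\La$,
\[
r(v)>3,\qquad\max_{0\leq s\leq1}F(sv)\leq(1+\tfrac14\al)B(\tau).
\]
Let $\pi^s$ be the Poisson measure with intensity $\rho(1+sv)/\eps$ on
$\La$. Then
\[
\frac d{ds}\int f\,d\pi^s=\frac\rho\eps\int\!\!\int_\La v(x)\nabla_xf\,dx\,d\pi^s .
\]
Outside a set of $\pi^s$-probability at most $e^{-c/\eps}$, uniformly in
$s$, the measure $u_\ga$ is weakly close to $sv$. There the birth
intensity is at least $c/\eps$, and
\[
\frac{d\pi^s}{d\mu_\eps}\leq\exp\bigl\{(1+\tfrac12\al)\rho B(\tau)/\eps\bigr\},
\]
because $(\eps/\rho)\log(d\pi^s/d\mu_\eps)$ is close to $F(sv)$. By the
Cauchy--Schwarz inequality and \eqref{dirichlet}, the derivative above
tends to zero uniformly in $s$. Since $r(v)>3$, we have
$\int f\,d\pi^1\to0$. As a result,
$\mathbb P\{T_\eps>t\}=\int f\,d\pi^0\to0$.
\end{proof}

\subsection{Further considerations}

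Let us compare the platelet with the droplets described in the
Introduction.

\begin{remark}
Let $d=3$. Consider the profiles $u$ whose Fourier transform is
supported within distance $M\de$ of a fixed finite set of wave vectors.
They are superpositions of finitely many plane waves, whose envelopes
vary on the scale $\de^{-1}$ in all directions. A body-centred cubic
droplet corresponds to twelve wave vectors. For such $u$ we have
$\|u\|_\infty\leq C\de^{3/2}\|u\|_2$, where $C$ depends on $M$ and on
the number of waves. Since $h(u)\geq u^2/2-u^3/6$, we get
\[
F(u)\geq\frac\tau2\|u\|_2^2-C\de^{3/2}\|u\|_2^3 .
\]
An escape path ends at $\|u\|_2^2\geq2E$, so it crosses the sphere
$\|u\|_2=c\tau^{1/4}$. If it consists of such profiles, then
$F\geq c\tau^{3/2}$ at the crossing. This exceeds $B(\tau)$ by a factor
of order $\tau^{-1/4}$. Thus, sufficiently close to the instability,
the first stage of freezing is hexagonal and flat, whatever the
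structure of the stable crystal may be.
\end{remark}

\begin{remark}\label{limits}
In Theorem~\ref{lifetime} the limit $\eps\to0$ is taken at fixed $\tau$
and $\La$, and $T_\eps$ is the time needed to leave the well $\cN$. We
do not describe the subsequent growth of the nucleus, or the regime in
which $\tau$ tends to zero together with $\eps$. The existence of
crystalline Gibbs measures for these potentials at fixed $\eps$ is not
proved here. We also do not know whether the ground state is unique up
to the symmetries of $\cQ$ and $\cR$. For this reason, the convergence
in Theorems~\ref{platelet} and \ref{nucleus} is stated along
subsequences.
\end{remark}

\end{document}
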